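\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Convex hulls of tableau sets for Demazure characters;\\ Distinctness of row bound sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\lambda$ be a partition with at most $n$ parts, let $R$ be its set of column lengths less than $n$, and let $\pi$ be an $R$-permutation. Proctor and Willis proved that the tableaux for the Demazure character indexed by $(\lambda,\pi)$ form a convex set exactly when $\pi$ is $R$-312-avoiding. We determine the order of the failure of convexity for every $\pi$. It is given by an explicit ``defect'' $\delta(\pi)$ that vanishes exactly in their case. On every shape the convex hull contains at least $\delta(\pi)$ tableaux that are not Demazure tableaux. On the shapes $k\lambda$ its lattice points are counted by a polynomial in $k$ of degree exactly $\ell(\pi)+\delta(\pi)$, whereas the degree for the Demazure tableaux is the length $\ell(\pi)$. We also characterize the $\pi$ for which the hull fills the principal ideal generated by the key of $\pi$. For strict $\lambda$ these are the permutations that avoid 2413, 4213, 3412, and 4312. Finally we treat two problems of Proctor and Willis. Their row bound sums have no accidental equalities, and are even distinguished by their Newton polytopes. When $|R|\geq 2$, no bijection from the Demazure characters to the row bound sums preserves dimension.
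\end{abstract}

\noindent\textbf{Keywords.} Demazure character, Key polynomial, Convex hull, Flagged Schur function, Pattern avoiding permutation

\medskip
\noindent\textbf{MSC Codes.} 05E10, 05E05, 05A05, 52B20

\begin{center}
\begin{tabular}{cl}
\underline{\S\S} & \underline{Content}\\
2; 3 & Definitions and preliminaries\\
4 & Holes on a fixed shape\\
5; 6 & When the hull fills the principal ideal\\
7; 8 & Row bound subsets; Order of nonconvexity\\
9; 10; 11 & Polynomial distinctness; Earlier work; Enumeration
\end{tabular}
\end{center}

\section{Introduction}

Familiarity with semistandard tableaux is the only background needed here. The two classical facts on right keys that we use are stated in Section 3. Fix $n\geq 1$ and a partition $\lambda$ with at most $n$ parts. Let $R$ be the set of its column lengths that are less than $n$. The Demazure characters of $GL(n)$ with highest weight $\lambda$ are indexed by the $R$-permutations $\pi$. By a theorem of Lascoux and Sch\"utzenberger \cite{LS}, each is the generating function $d_\lambda(\pi;x)$ of a set $\cD_\lambda(\pi)$ of tableaux of shape $\lambda$. The largest of these tableaux is the key $Y_\lambda(\pi)$.

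A tableau is a point of $\mathbb{Z}^{|\lambda|}$, with one coordinate for each box. Let $\cH_\lambda(\pi)$ be the set of lattice points in the convex hull of $\cD_\lambda(\pi)$. Let $\cI_\lambda(\pi)$ be the principal ideal of tableaux that are entrywise at most $Y_\lambda(\pi)$. Then
\begin{equation}\label{three}
\cD_\lambda(\pi)\ \subseteq\ \cH_\lambda(\pi)\ \subseteq\ \cI_\lambda(\pi).
\end{equation}
The convexity theorem of Proctor and Willis (Corollary 11.2 of \cite{PW2}, published in \cite{PW3}) says that the three sets coincide when $\pi$ is $R$-312-avoiding, and that otherwise the first containment is proper. They used it to sharpen the results of Reiner and Shimozono \cite{RS} and of Postnikov and Stanley \cite{PS} on flagged Schur functions. For an $R$-312-containing $\pi$ their proof exhibits one point of $\cH_\lambda(\pi)\setminus\cD_\lambda(\pi)$. We know of no later work that says more about the hull. When $\lambda$ is strict, this leaves the hull undescribed for all but a Catalan number of the $n!$ permutations.

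Our three main results treat both containments in (\ref{three}) for all $\lambda$ and all $\pi$. We define a defect $\delta(\pi)\geq 0$ that is zero exactly when $\pi$ is $R$-312-avoiding. For strict $\lambda$ it counts the pairs of entries that can serve as the `12' of a 312 pattern. Theorem \ref{holes} says that $\cH_\lambda(\pi)\setminus\cD_\lambda(\pi)$ has at least $\delta(\pi)$ elements, and that these can be found by changing Demazure tableaux in a single box. Theorem \ref{growth} finds the exact order of the discrepancy as the shape is dilated:
\[
\frac{|\cH_{k\lambda}(\pi)|}{|\cD_{k\lambda}(\pi)|}\ \sim\ c\,k^{\delta(\pi)}\qquad\text{as } k\to\infty,\text{ for some } c=c(\lambda,\pi)>0.
\]
So the Demazure tableaux either fill their hull or occupy a vanishing fraction of it. Corollary \ref{fill} says that $\cH_\lambda(\pi)=\cI_\lambda(\pi)$ if and only if $\pi$ satisfies an explicit condition that we call being ``$R$-padded''. For strict $\lambda$ this means that $\pi$ avoids 2413, 4213, 3412, and 4312. We do not assume the convexity theorem; it is contained in Theorem \ref{holes}.

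Proctor and Willis also generalized flagged Schur functions to ``row bound sums'' by allowing row bounds that need not increase. They counted the distinct flagged Schur functions on a shape, and Problem 14.5 of \cite{PW2} asks whether two different row bound tableau sets can have the same sum. Corollary \ref{distinct} says that they cannot. Their Problem 16.1 asks for a deformation that carries the Demazure characters bijectively to the row bound sums. Corollary \ref{nodeform} says that no such bijection preserves dimension when $|R|\geq 2$.

The main tool is Lemma \ref{gaplemma}. It singles out $\delta(\pi)$ pairs of a row and a value, the ``gaps'' of the key, such that every tableau in $\cI_\lambda(\pi)\setminus\cD_\lambda(\pi)$ uses one of them. Sections 5 and 6 decide when a vertex of the ideal can use a gap. Section 8 produces a large part of the hull by averaging tableaux that use no gap. Section 10 relates our methods to earlier ones. We do not obtain defining inequalities for the hull when $\pi$ is not $R$-padded; Section 11 indicates why that problem is harder.

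\section{$R$-permutations, defect, padding}

Intervals consist of integers, and $[m]:=[1,m]$. Our notation mostly follows \cite{PW2}. Write $R\subseteq[n-1]$ as $\{q_1<\dots<q_r\}$, and set $q_0:=0$ and $q_{r+1}:=n$. For $h\in[r+1]$ the $h^{th}$ \emph{carrel} is $(q_{h-1},q_h]$; its size is $p_h$. Let $UI_R(n)$ be the set of $\beta\in[n]^n$ that strictly increase on each carrel and have $\beta_i\geq i$ for all $i$. For these set $\|\beta\|:=\sum_i(\beta_i-i)$. The last carrel contributes nothing to this sum.

An \emph{$R$-permutation} is a permutation $\pi$ of $[n]$ that increases on each carrel. These form the set $S_n^R$, of size $\binom nR:=n!/\prod p_h!$. Fix $\pi\in S_n^R$ and let $\ell(\pi)$ be its number of inversions. Set $B_h:=\{\pi_1,\dots,\pi_{q_h}\}$ and $P_h:=B_h\setminus B_{h-1}$. We say $\pi$ is \emph{$R$-312-containing} if for some $h$ there exist $x<z<w$ with $w\in B_{h-1}$, $x\in P_h$, and $z\notin B_h$. Otherwise it is \emph{$R$-312-avoiding}. The \emph{rank tuple} $\psi\in UI_R(n)$ of $\pi$ lists on its $h^{th}$ carrel the $p_h$ largest elements of $B_h$. So for $i$ in that carrel, $\psi_i$ is the $i^{th}$ smallest element of $B_h$.

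\begin{defn}\label{defs}
(i) The \emph{defect} of $\pi$ is
\[
\delta(\pi):=\sum_{h=2}^{r}\ \sum_{z\in[n]\setminus B_h}\min\bigl\{\,|P_h\cap[1,z)|,\ |B_{h-1}\cap(z,n]|\,\bigr\}.
\]
(ii) Set $b_h:=\min P_h$. We say $\pi$ is \emph{$R$-padded} if for every $h\in[2,r]$ and every $e\in B_{h-1}\cup\{b_h\}$ with $e\geq b_h$ one has
\[
\bigl[\,e,\ e+|B_{h-1}\cap[e,n]|\,\bigr)\ \subseteq\ B_h .
\]
\end{defn}

\begin{fact}\label{defect}
(i) We have $\delta(\pi)=0$ if and only if $\pi$ is $R$-312-avoiding.

\noindent(ii) We have $\|\psi\|=\ell(\pi)+\delta(\pi)$.
\end{fact}

\begin{proof}
Part (i) is immediate. For (ii), fix $h\in[r]$. For $i$ in the $h^{th}$ carrel, $\psi_i-i$ counts the $z\notin B_h$ with $z<\psi_i$. Fix $z\notin B_h$ and set $a:=|P_h\cap[1,z)|$ and $b:=|B_{h-1}\cap(z,n]|$. There are $p_h-a+b$ elements of $B_h$ above $z$. So this carrel counts $z$ in $\|\psi\|$ exactly $\min\{p_h,\,p_h-a+b\}$ times. The number of inversions with larger entry in $P_h$ and smaller entry $z$ is $p_h-a$. The difference is $\min\{a,b\}$, which is zero when $h=1$. Sum over $h$ and $z$.
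\end{proof}

\section{Tableaux, keys, cascades}

Let $\lambda$ be a partition with at most $n$ parts whose column lengths less than $n$ form $R$. The length of column $j$ is $\zeta_j$, and $(j,i)$ denotes the box in column $j$ and row $i$. Let $\cT_\lambda$ be the set of semistandard tableaux of shape $\lambda$ with values in $[n]$, ordered entrywise. For $T\in\cT_\lambda$ the value at $(j,i)$ is $T_j(i)$, and the set of values in column $j$ is $B(T_j)$. Always $T_j(i)\geq i$. The content of $T$ is $\Theta(T)$, and $[T]:=\{U\in\cT_\lambda:U\leq T\}$. Let $T^{(i)}$ be obtained from $T$ by replacing each value in the first $i$ rows by its row index. Then $T^{(i)}\in[T]$.

The \emph{key} $Y:=Y_\lambda(\pi)$ is the tableau in which each column of length $q_h$ has the value set $B_h$. Its rows end with the values $\psi_i$. Set $N_l(z):=|B(Y_l)\cap[z,n]|$. This number weakly decreases in $l$ and in $z$, and it depends on $l$ only through $\zeta_l$.

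Let $K_+(T)$ be the right key of $T$. Set $\cD_\lambda(\pi):=\{T\in\cT_\lambda:K_+(T)\leq Y\}$, and let $d_\lambda(\pi;x)$ be the sum of $x^{\Theta(T)}$ over this set. We use two classical facts:

\medskip
\noindent(A) Slide columns $l,\dots,\lambda_1$ of $T$ by jeu de taquin into anti-normal shape, that is, a partition shape rotated by $180^\circ$. The last column of the result is column $l$ of $K_+(T)$. See \cite{LS} and Appendix A.5 of \cite{Ful}.

\smallskip
\noindent(B) The polynomial $d_\lambda(\pi;x)$ is obtained from $x^\lambda$ by applying $\ell(\pi)$ operators of the form $f\mapsto(x_if-x_{i+1}s_if)/(x_i-x_{i+1})$, where $s_i$ exchanges $x_i$ and $x_{i+1}$. See \cite{LS}, \cite{RS}, or \cite{PW1}.

\medskip
A \emph{cascade} in $T$ is a sequence of boxes along which the column indices weakly increase and the values strictly decrease. By semistandardness its row indices strictly decrease. The next fact is a form of the description of right keys by decreasing subwords \cite{LP}. We include the short proof.

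\begin{fact}\label{cascade}
A tableau $T\in\cT_\lambda$ lies in $\cD_\lambda(\pi)$ if and only if each of its cascades satisfies
\begin{equation}\label{ineq}
d\leq N_l(z),
\end{equation}
where $d$ is its number of boxes, $l$ is the column of its first box, and $z$ is its last value.
\end{fact}

\begin{proof}
Let $L_l(z)$ be the greatest length of a cascade that uses only columns $\geq l$ and values $\geq z$. Such cascades are the strictly decreasing subwords, with letters $\geq z$, of the column word of columns $l,\dots,\lambda_1$. Knuth equivalence survives the erasure of all letters less than $z$, and it preserves the greatest length of a strictly decreasing subword \cite[Ch.~3]{Ful}. So $L_l(z)$ can be computed in the anti-normal tableau of (A). There every row ends in the last column, and a strictly decreasing subword meets each row at most once. Hence $L_l(z)$ is the number of values $\geq z$ in column $l$ of $K_+(T)$. So $K_+(T)\leq Y$ if and only if $L_l(z)\leq N_l(z)$ for all $l$ and $z$. By the monotonicity of $N_l(z)$, this is the stated condition.
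\end{proof}

Set $\cI_\lambda(\pi):=[Y]$ and $\cH_\lambda(\pi):=\conv(\cD_\lambda(\pi))\cap\mathbb{Z}^{|\lambda|}$. We often write $\cD,\cH,\cI$. The cascades within single columns show that $\cD\subseteq\cI$. Since $\cI$ is defined by linear inequalities, we obtain (\ref{three}). The set $\cD$ is convex in the sense of \cite{PW2} exactly when $\cD=\cH$. We call the elements of $\cH\setminus\cD$ \emph{holes}.

Columns of length $n$ are the same in all tableaux, and (\ref{ineq}) is automatic for a cascade that starts in one. Deleting them affects none of the statements in Sections 4--8. So in the proofs there we assume that $\lambda_n=0$.

\section{Gaps in the key, holes in the hull}

Here we locate the values that can keep a tableau of $\cI$ out of $\cD$. A \emph{gap} of $Y$ is a triple $(j,i,z)$ such that $(j,i)$ is a box with $j\geq2$ and
\[
Y_{j-1}(i)<z<Y_j(i),\qquad z\notin B(Y_{j-1}).
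\]
Note that then $z>i$, and that $z$ does not occur in row $i$ of $Y$.

\begin{fact}\label{gapcount}
The key $Y$ has exactly $\delta(\pi)$ gaps.
\end{fact}

\begin{proof}
A gap requires $B(Y_{j-1})=B_h$ and $B(Y_j)=B_{h-1}$ for some $h\in[2,r]$, and $h$ determines $j$. Fix $h$ and $z\notin B_h$. Set $a:=|P_h\cap[1,z)|$, $b:=|B_{h-1}\cap(z,n]|$, and $c:=|B_{h-1}\cap[1,z)|$. Then $Y_{j-1}(i)<z$ means $i\leq c+a$, and $Y_j(i)>z$ means $c<i\leq c+b$. There are $\min\{a,b\}$ such rows $i$.
\end{proof}

\begin{lem}\label{gaplemma}
Let $T\in\cI$.

\noindent(i) If $T\notin\cD$, then $T_{j'}(i)=z$ for some gap $(j,i,z)$ and some $j'\geq j$.

\noindent(ii) If for each $i$ every value in row $i$ of $T$ equals $i$ or occurs in row $i$ of $Y$, then $T\in\cD$.

\noindent(iii) Let $(j,i,z)$ be a gap. Suppose that $T_j(i)=z$, and that $T_{j-1}(u)>z$ whenever $Y_{j-1}(u)>z$. Then $T\notin\cD$.
\end{lem}

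\begin{proof}
For (i), take a shortest cascade that violates (\ref{ineq}). Let it have $d$ boxes, start in column $l$, and end with the value $z$ at $(j',i)$. Since $T\leq Y$ we have $d\geq2$. Its first $d-1$ boxes satisfy (\ref{ineq}), and so
\[
d-1\leq N_l(z+1)\leq N_l(z)\leq d-1 .
\]
Hence $z\notin B(Y_l)$, and exactly $d-1$ values of $Y_l$ exceed $z$. The rows of a cascade strictly decrease, so $i\leq\zeta_l-(d-1)$. Therefore $Y_l(i)<z$. Also $Y_{j'}(i)\geq T_{j'}(i)=z$. Let $j\in(l,j']$ be minimal with $Y_j(i)\geq z$. Since $B(Y_l)\supseteq B(Y_{j-1})\supseteq B(Y_j)$, neither of the last two sets contains $z$. So $(j,i,z)$ is a gap.

Part (ii) follows from (i). For (iii), the $N_{j-1}(z)\geq1$ boxes of column $j-1$ at which $Y$ exceeds $z$, read upward and followed by $(j,i)$, form a cascade in $T$ that violates (\ref{ineq}).
\end{proof}

\begin{thm}\label{holes}
Let $\pi\in S_n^R$.

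\noindent(i) If $\delta(\pi)=0$, then $\cD_\lambda(\pi)=\cH_\lambda(\pi)=\cI_\lambda(\pi)$.

\noindent(ii) There are at least $\delta(\pi)$ holes that each lie between two Demazure tableaux differing in just one box.
\end{thm}

\begin{proof}
Part (i) follows from Fact \ref{gapcount} and Lemma \ref{gaplemma}(i). For (ii), let $(j,i,z)$ be a gap. For $v\in[Y_{j-1}(i),Y_j(i)]$, form $T^v$ from $Y^{(i-1)}$ by putting $v$ at $(j,i)$. The value above this box, if any, is $i-1<v$. So $T^v$ is semistandard and lies in $\cI$. For the two extreme choices of $v$ we have $T^v\in\cD$ by Lemma \ref{gaplemma}(ii). Hence $T^z\in\cH$. The values of $Y_{j-1}$ that exceed $z$ lie below row $i$, so they are unchanged in $T^z$. Thus $T^z\notin\cD$ by Lemma \ref{gaplemma}(iii). The box $(j,i)$ is the only one at which $T^z$ differs both from $Y$ and from the row index. So different gaps give different holes.
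\end{proof}

\section{Sufficient condition for filling the principal ideal}

We describe the vertices of $\conv(\cI)$. Then we show that they all lie in $\cD$ when $\pi$ is $R$-padded.

The \emph{excess} of $T$ is the array $\tilde T_j(i):=T_j(i)-i$. An integer array $T$ lies in $\cI$ if and only if $0\leq\tilde T\leq\tilde Y$ and $\tilde T$ weakly increases along rows and down columns. Two boxes are adjacent if they share an edge. A \emph{terrace of level $t$} of $T$ is a connected component of the set of boxes with excess $t$.

\begin{lem}\label{vertex}
A tableau $V\in\cI$ is a vertex of $\conv(\cI)$ if and only if each of its terraces of positive level contains a box at which $V$ and $Y$ agree. We have $\cH=\cI$ if and only if every vertex lies in $\cD$.
\end{lem}

\begin{proof}
Suppose a terrace of positive level has no such box. Adding $1$ or $-1$ throughout it gives two elements of $\cI$ with midpoint $V$. Conversely, suppose the condition holds and $V$ is a convex combination, with positive coefficients, of elements $U\in\cI$. Each defining inequality of $\cI$ that is tight at $V$ is tight at each $U$. So $\tilde U$ is constant on each terrace of $V$, and it agrees with $\tilde V$ somewhere on that terrace. Hence $U=V$. The last statement holds because $\cD\subseteq\cI$.
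\end{proof}

Let $j\geq2$. We say that a row $i\leq\zeta_j$ \emph{rises at $j$} if $Y_{j-1}(i)<Y_j(i)$.

\begin{fact}\label{P}
The rows that rise at $j$ form a possibly empty interval $[p,\zeta_j]$. The $R$-permutation $\pi$ is $R$-padded if and only if the following hold for all $j\geq 2$:

\noindent(P1) The excess $\tilde Y_{j-1}(i)$ is the same for all rows $i$ that rise at $j$.

\noindent(P2) If the rows $u\leq i$ rise at $j$, then $\tilde Y_j(u)+i\in B(Y_{j-1})$.
\end{fact}

\begin{proof}
No row rises if $\zeta_{j-1}=\zeta_j$. Otherwise $B(Y_{j-1})=B_h$ and $B(Y_j)=B_{h-1}$ for some $h\in[2,r]$. Let $p$ be the row of $b_h$ in column $j-1$. The two columns agree above row $p$, and $Y_j(i)\geq Y_{j-1}(i+1)$ for $i\in[p,\zeta_j]$. This gives the first claim. For $e=b_h$, the interval in Definition \ref{defs}(ii) starts at $Y_{j-1}(p)$ and has $\zeta_j-p+1$ elements. It lies in $B_h$ if and only if (P1) holds. The other choices of $e$ are the $Y_j(u)$ with $u\in[p,\zeta_j]$. For these the interval is $\{\tilde Y_j(u)+i: u\leq i\leq\zeta_j\}$, which gives (P2).
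\end{proof}

Let $(j,i,z)$ be a gap and set $t:=z-i\geq1$. Then $\tilde Y_{j-1}(i)<t<\tilde Y_j(i)$. The \emph{region} of this gap is the connected component containing $(j,i)$ of the set of boxes at which $\tilde Y\geq t$. The gap is \emph{anchored} if its region contains a box at which $\tilde Y=t$.

\begin{prop}\label{noanchor}
If $\pi$ is $R$-padded, then no gap is anchored.
\end{prop}

\begin{proof}
Let $(j,i,z)$ be a gap with region $\Omega$, and set $t:=z-i$. We first claim:
\begin{equation}\label{wall}
\text{If }\tilde Y_{c-1}(u)<t\leq\tilde Y_c(u)\text{ for some }u,\text{ then }\Omega\text{ does not meet both column }c-1\text{ and column }c.
\end{equation}
Here row $u$ rises at $c$, and so row $\zeta_c$ does as well. By (P1) we have $\tilde Y_{c-1}(\zeta_c)=\tilde Y_{c-1}(u)<t$. So no box of column $c-1$ that has a neighbor in column $c$ lies in $\Omega$. Since $\Omega$ is connected, (\ref{wall}) follows.

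Taking $(c,u):=(j,i)$ shows that $\Omega$ lies in the columns $\geq j$. Suppose that $\tilde Y_c(u)=t$ for some $(c,u)\in\Omega$, and choose $c$ minimal. Suppose $c>j$. If $\tilde Y_{c-1}(u)=t$, then $(c-1,u)\in\Omega$, contrary to minimality. So $\tilde Y_{c-1}(u)<t$. But the connected set $\Omega$ meets every column from $j$ to $c$, which contradicts (\ref{wall}).

Hence $c=j$. From $\tilde Y_j(u)=t<\tilde Y_j(i)$ we get $u<i$. Then $\tilde Y_{j-1}(u)\leq\tilde Y_{j-1}(i)<t$, so both $u$ and $i$ rise at $j$. Now (P2) gives $z=t+i\in B(Y_{j-1})$. This is impossible for a gap.
\end{proof}

\begin{thm}\label{suff}
If $\pi$ is $R$-padded, then $\cH_\lambda(\pi)=\cI_\lambda(\pi)$.
\end{thm}

\begin{proof}
Suppose a vertex $V$ of $\conv(\cI)$ is not in $\cD$. By Lemma \ref{gaplemma}(i) we have $V_{j'}(i)=z$ for a gap $(j,i,z)$ and some $j'\geq j$. The terrace of $V$ through $(j',i)$ has level $t=z-i\geq1$. We have $\tilde Y\geq t$ on this terrace, and also on row $i$ from column $j$ to column $j'$. So the terrace lies in the region of the gap. By Lemma \ref{vertex} it contains a box at which $\tilde Y=t$. So the gap is anchored, contrary to Proposition \ref{noanchor}.
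\end{proof}

\section{Necessary condition for filling the principal ideal}

When $\pi$ is not $R$-padded we find an anchored gap, and from it we build a vertex outside $\cD$.

\begin{thm}\label{nec}
If $\cH_\lambda(\pi)=\cI_\lambda(\pi)$, then $\pi$ is $R$-padded.
\end{thm}

\begin{proof}
Suppose $\pi$ is not $R$-padded. By Fact \ref{P}, one of (P1) and (P2) fails at some $j$.

First suppose (P1) fails. Then there are rows $i$ and $i+1$ that rise at $j$ with $Y_{j-1}(i+1)>Y_{j-1}(i)+1$. Set $z:=Y_{j-1}(i+1)-1$. Then $z\notin B(Y_{j-1})$ and $Y_{j-1}(i)<z<Y_{j-1}(i+1)\leq Y_j(i)$. So $(j,i,z)$ is a gap. Here $z-i=\tilde Y_{j-1}(i+1)$. The path $(j,i),(j,i+1),(j-1,i+1)$ shows that this gap is anchored.

Next suppose (P1) holds at $j$, but $z:=\tilde Y_j(u)+i\notin B(Y_{j-1})$ for some rows $u\leq i$ that rise at $j$. Then
\[
\tilde Y_{j-1}(i)=\tilde Y_{j-1}(u)<\tilde Y_j(u)\leq\tilde Y_j(i).
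\]
So $Y_{j-1}(i)<z\leq Y_j(i)$. The second inequality is strict because $Y_j(i)\in B(Y_{j-1})$. So $(j,i,z)$ is a gap, and it is anchored by the box $(j,u)$.

In either case let $\Omega$ be the region of this gap and set $t:=z-i$. Define $V$ by $\tilde V:=t$ on $\Omega$ and $\tilde V:=\tilde Y$ elsewhere. The east and south neighbors of a box of $\Omega$ lie in $\Omega$. A west or north neighbor that is not in $\Omega$ has $\tilde Y<t$. So $\tilde V$ weakly increases along rows and columns, and $V\in\cI$. A terrace of $V$ either contains a box outside $\Omega$ or equals $\Omega$. Since the gap is anchored, in both cases it contains a box at which $V$ and $Y$ agree. So $V$ is a vertex.

We have $V_j(i)=z$. If $Y_{j-1}(u)>z$, then $u>i$ and $V_{j-1}(u)$ is either $Y_{j-1}(u)$ or $t+u$. Both exceed $z$. By Lemma \ref{gaplemma}(iii) we have $V\notin\cD$. So $\cH\neq\cI$ by Lemma \ref{vertex}.
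\end{proof}

For $\lambda=(3,2,1,0)$, the first case occurs at $\pi=(3,4,1,2)$ and the second at $\pi=(2,4,1,3)$. The vertices produced have the columns $134,\,23,\,2$ and $124,\,23,\,2$ respectively. Theorems \ref{suff} and \ref{nec} together give:

\begin{cor}\label{fill}
The lattice points in the convex hull of $\cD_\lambda(\pi)$ form the principal ideal $[Y_\lambda(\pi)]$ if and only if $\pi$ is $R$-padded.
\end{cor}

\section{Row bound sets inside Demazure tableau sets}

We now find a large convex subset of $\cD$. Let $\beta\in[n]^n$ have $\beta_i\geq i$ for all $i$. The \emph{row bound set} $\cS_\lambda(\beta)$ consists of the $T\in\cT_\lambda$ whose values in row $i$ are at most $\beta_i$ for each $i$. Its generating function is the \emph{row bound sum} $s_\lambda(\beta;x)$. Define $\alpha:=\alpha(\pi)$ by
\[
\alpha_i:=i+|\{u>i:\pi_u<\pi_i\}|=\pi_i+|\{u<i:\pi_u>\pi_i\}|.
\]
The numbers $\alpha_i-i$ form the Lehmer code of $\pi$, so $\|\alpha\|=\ell(\pi)$. For any permutation one has $\pi_i<\pi_{i+1}$ if and only if $\alpha_i<\alpha_{i+1}$. So $\pi\mapsto\alpha(\pi)$ is a bijection from $S_n^R$ to $UI_R(n)$.

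\begin{prop}\label{code}
We have $\cS_\lambda(\alpha(\pi))\subseteq\cD_\lambda(\pi)$, with equality if and only if $\pi$ is $R$-312-avoiding.
\end{prop}

\begin{proof}
Let $T\in\cS_\lambda(\alpha)$ and fix $z$. Set $\nu_q:=|\{\pi_1,\dots,\pi_q\}\cap[z,n]|$. We show by induction on $q$ that a cascade in rows $\leq q$ with values $\geq z$ has $d\leq\nu_q$ boxes. Taking $q:=\zeta_l$ will then give (\ref{ineq}). The case $q=0$ is trivial, and we may assume that the first box is in row $q$. By induction $d-1\leq\nu_{q-1}$. This suffices if $\pi_q\geq z$. If $\pi_q<z$, then the first value of the cascade gives
\[
z+d-1\ \leq\ \alpha_q\ \leq\ \pi_q+(z-1-\pi_q)+\nu_{q-1}.
\]
So $d\leq\nu_{q-1}=\nu_q$. This proves the containment.

If $\delta(\pi)>0$, then $\cD$ is not convex by Theorem \ref{holes}, while $\cS_\lambda(\alpha)$ is convex. So the containment is proper. Suppose $\delta(\pi)=0$. The tableau with $\alpha_i$ at the end of each row $i$ and with $i$ elsewhere in that row lies in $\cS_\lambda(\alpha)\subseteq\cD\subseteq\cS_\lambda(\psi)$. So $\alpha\leq\psi$. Fact \ref{defect}(ii) gives $\|\alpha\|=\|\psi\|$. Hence $\alpha=\psi$, and the three sets are equal.
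\end{proof}

\section{The order of nonconvexity}

In this section $\pi$ is fixed and the shape varies over all shapes whose set of column lengths is $R$. We say that a tableau is in $\cD$, $\cH$, or $\cI$ if it is in that set for its own shape.

\begin{lem}\label{columns}
Membership in each of $\cD$, $\cH$, and $\cI$ is preserved by repeating a column, and by deleting a column whose length occurs more than once.
\end{lem}

\begin{proof}
This is clear for $\cI$. A cascade in the new tableau yields a cascade in the old one that has the same values and starts in a column of the same length. So the claim for $\cD$ follows from Fact \ref{cascade}. Each operation is the restriction of a linear map, so the claim for $\cH$ follows from that for $\cD$.
\end{proof}

A \emph{skeleton} is a tableau with distinct columns whose set of column lengths is $R$. Its \emph{dimension} is its number of columns minus $r$. The skeleton of a tableau is obtained by keeping one copy of each column. By Lemma \ref{columns}, a tableau is in $\cD$, $\cH$, or $\cI$ if and only if its skeleton is.

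Let $\beta\in UI_R(n)$. Consider the columns
\begin{equation}\label{cols}
(1,2,\dots,i-1,\ v,\ \beta_{i+1},\dots,\beta_{q_h})\qquad\text{for } h\in[r],\ i\in(q_{h-1},q_h],\ v\in[i,\beta_i].
\end{equation}
For fixed $h$ they arise from $(1,\dots,q_h)$ by raising the bottom value one unit at a time to $\beta_{q_h}$, then raising the value above it, and so on through the carrel. So they form a chain with $1+\sum(\beta_i-i)$ members, where the sum is over that carrel. Each of them begins with $1,\dots,q_{h-1}$, so it may stand to the left of any column of length at most $q_{h-1}$. Therefore the distinct columns (\ref{cols}) form a skeleton $G(\beta)$ of dimension $\|\beta\|$. It satisfies the row bounds $\beta$.

\begin{prop}\label{round}
The skeleton $G(\psi)$ is in $\cH$.
\end{prop}

\begin{proof}
For each $i$ with $\psi_i>i$, choose a threshold $\tau_i$ uniformly at random from $(i,\psi_i]$. In row $i$ of $G(\psi)$, replace each value $v\geq\tau_i$ by $\psi_i$ and each value $v<\tau_i$ by $i$. Leave the other rows alone, and call the result $T$. The rows of $T$ weakly increase. A column (\ref{cols}) changes only in that its $v$ becomes $i$ or $\psi_i$. So the columns of $T$ strictly increase, and each is entrywise at most the column with value set $B_h$ of the same length. Thus $T$ is in $\cI$. Every value in its row $i$ is $i$ or $\psi_i$, so $T$ is in $\cD$ by Lemma \ref{gaplemma}(ii). The expected replacement for a value $v$ in row $i$ is
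\[
i+(\psi_i-i)\cdot\frac{v-i}{\psi_i-i}=v.
\]
So $G(\psi)$ is an average of Demazure tableaux.
\end{proof}

\begin{thm}\label{growth}
Let $\pi\in S_n^R$. For $k\geq1$, the numbers $|\cD_{k\lambda}(\pi)|$, $|\cH_{k\lambda}(\pi)|$, and $|\cI_{k\lambda}(\pi)|$ are polynomials in $k$.

\noindent(i) Their degrees are respectively $\ell(\pi)$, $\ell(\pi)+\delta(\pi)$, and $\ell(\pi)+\delta(\pi)$.

\noindent(ii) The last two polynomials are equal if $\pi$ is $R$-padded. Otherwise $|\cH_{k\lambda}(\pi)|/|\cI_{k\lambda}(\pi)|$ tends to a limit strictly between $0$ and $1$.
\end{thm}

\begin{proof}
Let $\lambda$ have $m_h\geq1$ columns of length $q_h$. Let $F$ be a skeleton with $f_h\geq1$ columns of length $q_h$. The number of tableaux of shape $k\lambda$ with skeleton $F$ is
\[
\prod_{h=1}^r\binom{km_h-1}{f_h-1}.
\]
This is a polynomial in $k$ of degree $\dim F$ with positive leading coefficient. There are finitely many skeletons. So each of the three counts is a polynomial, and its degree is the largest dimension of a skeleton in that set.

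Let $F$ be a skeleton in $\cI$. It has $\dim F$ pairs of neighboring columns of equal length, and each pair has a strict increase in some row. The values in row $i$ lie in $[i,\psi_i]$, so that row has at most $\psi_i-i$ strict increases. Hence $\dim F\leq\|\psi\|$. By Proposition \ref{round} this bound is attained within $\cH$. Fact \ref{defect}(ii) now gives the second and third degrees.

By Proposition \ref{code} the skeleton $G(\alpha)$ is in $\cD$, and its dimension is $\ell(\pi)$. Each operator in (B) sends a monomial of degree $M$ to a signed sum of at most $M+1$ monomials of degree $M$. So $|\cD_{k\lambda}(\pi)|\leq(k|\lambda|+1)^{\ell(\pi)}$. This gives the first degree.

The first claim in (ii) is Theorem \ref{suff}. For the second, let $L$ be the set of columns that for some $h\in[r]$ have length $q_h$ and are entrywise at most the column with value set $B_h$. Extend each to length $q_r$ by appending values $\infty$. Since the $B_h$ are nested, $L$ is closed under entrywise minimum and maximum. So it is a finite distributive lattice, and all of its maximal chains have the same size. The skeletons in $\cI$ are the chains in $L$ that use every length in $R$. The chain $G(\psi)$ is maximal by the bound above. Therefore every skeleton in $\cI$ can be enlarged to one of dimension $\|\psi\|$.

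Suppose $\pi$ is not $R$-padded. By Theorem \ref{nec} some skeleton is in $\cI$ but not in $\cH$. Enlarge it within $\cI$ to dimension $\|\psi\|$. By Lemma \ref{columns} the enlarged skeleton is not in $\cH$ either. So the leading coefficient for $\cH$ is strictly smaller than that for $\cI$.
\end{proof}

For example, take $\lambda=(2,1,0)$ and $\pi=(3,1,2)$. Then $|\cD_{k\lambda}(\pi)|=\frac12(k+1)(3k+2)$ and $|\cH_{k\lambda}(\pi)|=\frac12(k+1)^2(k+2)$. For strict $\lambda$ and $\pi=(n,1,2,\dots,n-1)$, the two degrees are $n-1$ and $\binom n2$. Table 8.1 collects our results on (\ref{three}).

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
\underline{Type of $\pi$} & \underline{On every shape} & \underline{$|\cH|/|\cD|$ on $k\lambda$} & \underline{Limit of $|\cH|/|\cI|$}\\
$R$-312-avoiding & $\cD=\cH=\cI$ & $1$ & $1$\\
$R$-312-containing, $R$-padded & $\cD\subsetneq\cH=\cI$ & $\sim c\,k^{\delta(\pi)}$ & $1$\\
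Not $R$-padded & $\cD\subsetneq\cH\subsetneq\cI$ & $\sim c\,k^{\delta(\pi)}$ & positive, less than $1$
\end{tabular}

\smallskip
Table 8.1.
\end{center}

\section{Distinctness of row bound sums}

We recover a tableau $Q$ from the generating function of $[Q]$. The Newton polytope of a polynomial is the convex hull of its exponent vectors. The idea of using it was suggested by a theorem of Hafner, M\'esz\'aros, Setiabrata, and St.~Dizier \cite{HMSS}, which says that the Schubitope of a diagram determines its columns up to order. The direct argument below does not depend on their theorem.

\begin{thm}\label{newton}
Let $Q\in\cT_\lambda$ and $Q'\in\cT_{\lambda'}$. If $\sum_{T\leq Q}x^{\Theta(T)}$ and $\sum_{T\leq Q'}x^{\Theta(T)}$ have the same Newton polytope, then $\lambda=\lambda'$ and $Q=Q'$.
\end{thm}

\begin{proof}
For $0\leq i\leq v\leq n$, let $g(i,v)$ be the minimum of $\theta_{i+1}+\dots+\theta_v$ over the points $\theta$ of the Newton polytope for $Q$. This is the least number of values from $(i,v]$ in a tableau $T\leq Q$. Let $E$ be the set of boxes below row $i$ at which $Q$ is at most $v$. Every $T\leq Q$ has a value from $(i,v]$ at each box of $E$. The tableau $Q^{(i)}$ has such values nowhere else. So $g(i,v)=|E|$. Hence for $1\leq i\leq v\leq n$, row $i$ of $Q$ has exactly $g(i-1,v)-g(i,v)$ values that are at most $v$. These numbers determine $Q$ and its shape.
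\end{proof}

\begin{cor}\label{distinct}
If $s_\lambda(\beta;x)$ and $s_{\lambda'}(\beta';x)$ are equal, or merely have the same Newton polytope, then $\lambda=\lambda'$ and $\cS_\lambda(\beta)=\cS_\lambda(\beta')$. So the example sought in Problem 14.5 of \cite{PW2} does not exist, and there are exactly $\binom nR$ distinct row bound sums on the shape $\lambda$.
\end{cor}

\begin{proof}
A row bound set is a nonempty order ideal of $\cT_\lambda$ that is closed under entrywise maximum. So it is principal, and Theorem \ref{newton} applies. By Proposition 12.3(i) of \cite{PW2}, each row bound set is $\cS_\lambda(\beta)$ for exactly one $\beta\in UI_R(n)$.
\end{proof}

Thus the Demazure characters and the row bound sums on $\lambda$ are equal in number. After Problem 16.1 of \cite{PW2}, it is proposed to look for a matching between them by comparing their dimensions, which are their values at $x=(1,\dots,1)$.

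\begin{cor}\label{nodeform}
If $|R|\geq2$, then
\[
\sum_{\beta\in UI_R(n)}|\cS_\lambda(\beta)|\ <\ \sum_{\pi\in S_n^R}|\cD_\lambda(\pi)|.
\]
So no bijection from the Demazure characters to the row bound sums on $\lambda$ preserves dimension.
\end{cor}

\begin{proof}
Sum the containments of Proposition \ref{code} over $\pi$. At least one is proper, since any $\pi$ with $n\in P_1$ and $1\in P_2$ is $R$-312-containing when $r\geq2$.
\end{proof}

\section{Relationship to earlier work}

The convexity criterion was found for the staircase shape by Willis \cite{Wi}, and for all shapes by Proctor and Willis \cite{PW2,PW3}. It is the statement that remains of Theorem \ref{holes} when one records only whether $\delta(\pi)$ is zero. Their ``gapless'' keys are the keys that have no gap in our sense. Their necessity proof places a non-Demazure tableau on a segment between two keys, and Theorem \ref{holes}(ii) refines that idea. Corollary 14.4 of \cite{PW2} is the case of polynomial equality in our Corollary \ref{distinct} when one of the two sums is a flagged Schur function. The general question was left open there and in \cite{PW4}.

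Those papers compute right keys by Willis's scanning method. We use decreasing subwords instead, as in Lapointe and Pena \cite{LP}; a closely related description appears in the work of Shimozono and Yu \cite{SY}. Lemma \ref{vertex} adapts the usual description of the faces of an order polytope \cite{St}. Counting tableaux by their chains of distinct columns is the familiar way to compute a Hilbert polynomial from standard monomials. The first degree in Theorem \ref{growth}(i) is classical, since it is the dimension of a Schubert variety. The new content of that theorem is its statements about $\cH$.

Kiritchenko, Smirnov, and Timorin \cite{KST} wrote $d_\lambda(\pi;x)$ as a sum over the lattice points in a union of faces of the Gelfand--Tsetlin polytope. Fujita \cite{Fuj} lifted this description to Demazure crystals. A row bound set corresponds to a face of that polytope. So the containment in Proposition \ref{code} should be regarded as an elementary version of one piece of their results. The passage from Gelfand--Tsetlin patterns to tableaux is not linear, and so those results do not describe $\cH_\lambda(\pi)$.

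\section{Counting padded permutations; the remaining hulls}

For strict $\lambda$ the Catalan numbers count the $\pi$ with $\cD=\cI$. Here is the corresponding count for $\cH=\cI$.

\begin{thm}\label{count}
Let $\lambda$ be strict, so that $R=[n-1]$.

\noindent(i) We have $\cH_\lambda(\pi)=\cI_\lambda(\pi)$ if and only if $\pi$ avoids 2413, 4213, 3412, and 4312.

\noindent(ii) The numbers of such $\pi$ for $n=1,2,\dots$ are $1,2,6,20,70,254,948,\dots$, with generating function
\[
A(y)=\frac{1-3y+y^2-\sqrt{1-6y+7y^2-2y^3+y^4}}{2y}.
\]
\end{thm}

\begin{proof}
Here $b_h=\pi_h$. Let $W$ be the set of entries before $\pi_h$ that exceed it, and set $m:=|W|$. If $m\leq1$, the conditions in Definition \ref{defs}(ii) hold at $h$. Suppose $m\geq2$. The condition for $e=\pi_h$ forces $\pi_h+1\in W$. The condition for $e=\pi_h+1$ then forces $W=(\pi_h,\pi_h+m]$. Conversely this equality implies all of the conditions at $h$. So $\pi$ fails to be padded exactly when for some $h$ we have $m\geq2$ and a later entry lies between $\pi_h$ and $\max W$. This says that one of the four patterns occurs. Now Corollary \ref{fill} gives (i).

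For (ii), write $\pi$ as a concatenation $\sigma\,1\,\tau$. In each of the four patterns the smallest entry is third. So if $\sigma$ has at most one entry, then $1$ lies in no pattern, and $\pi$ avoids the patterns if and only if $\sigma\tau$ does. These $\pi$ contribute $y(1+A)+yA$. If $\sigma$ has at least two entries, avoidance forces every entry of $\tau$ to exceed every entry of $\sigma$. None of the patterns is a direct sum or ends in its smallest entry. So such a $\pi$ avoids them if and only if $\sigma$ and $\tau$ do. These $\pi$ contribute $y(A-y)(1+A)$. Adding gives $yA^2-(1-3y+y^2)A+y-y^2=0$, and we take the root with $A(0)=0$.
\end{proof}

This series is already known as Sequence A078482 of \cite{OEIS}.

When $\pi$ is not $R$-padded, the hull can have edges of any negative rational slope. Let $a,b\geq1$ and $n:=2a+b+1$. Take $B_1:=\{a+1\}\cup(n-a,n]$ and $B_2:=[a+1]\cup(n-a,n]$. Let $\lambda$ have two columns, of lengths $2a+1$ and $a+1$. Consider the face of $\conv(\cI)$ on which the excess is a constant $s$ on the bottom $a$ boxes of the first column and a constant $t$ on the second column. It is the rectangle $0\leq s\leq b$, $0\leq t\leq a$. A tableau on it with $t=0$ is in $\cD$ by Lemma \ref{gaplemma}(i). One with $s=0$ has first column $[2a+1]$, so it is in $\cD$ by Fact \ref{cascade}. If $s,t\geq1$, then those $a$ boxes followed by the value $a+2$ in the second column violate (\ref{ineq}), since $N_1(a+2)=a$. So the triangle with vertices $(0,0)$, $(b,0)$, and $(0,a)$ is a face of $\conv(\cD)$.

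\begin{prob}
Describe the facets of $\conv(\cD_\lambda(\pi))$ when $\pi$ is not $R$-padded. Can membership in $\cH_\lambda(\pi)$ be decided in time polynomial in $n$ and $|\lambda|$?
\end{prob}

\begin{thebibliography}{HMSS}

\bibitem[Fuj]{Fuj} N. Fujita, Schubert calculus from polyhedral parametrizations of Demazure crystals, arXiv:2008.04599.

\bibitem[Ful]{Ful} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem[HMSS]{HMSS} E. Hafner, K. M\'esz\'aros, L. Setiabrata, A. St.~Dizier, M-convexity of Grothendieck polynomials via bubbling, arXiv:2306.08597.

\bibitem[KST]{KST} V. Kiritchenko, E. Smirnov, V. Timorin, Schubert calculus and Gelfand--Zetlin polytopes, Russian Math. Surveys 67 (2012), 685--719.

\bibitem[LP]{LP} L. Lapointe, L. Pena, A new characterization of right keys, and the $m$-symmetric Schur functions at $t=0$, arXiv:2608.13276.

\bibitem[LS]{LS} A. Lascoux, M.-P. Sch\"utzenberger, Keys and standard bases, in \emph{Invariant Theory and Tableaux}, IMA Vol. Math. Appl. 19, Springer, 1990, 125--144.

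\bibitem[OEIS]{OEIS} The On-Line Encyclopedia of Integer Sequences, oeis.org.

\bibitem[PS]{PS} A. Postnikov, R. Stanley, Chains in the Bruhat order, J. Algebraic Combin. 29 (2009), 133--174.

\bibitem[PW1]{PW1} R. Proctor, M. Willis, Semistandard tableaux for Demazure characters (key polynomials) and their atoms, arXiv:1212.6789.

\bibitem[PW2]{PW2} R. Proctor, M. Willis, Parabolic Catalan numbers count flagged Schur functions; Convexity of tableau sets for Demazure characters, arXiv:1612.06323.

\bibitem[PW3]{PW3} R. Proctor, M. Willis, Convexity of tableau sets for type A Demazure characters (key polynomials), parabolic Catalan numbers, Discrete Math. Theor. Comput. Sci. 20(2) (2018), \#3.

\bibitem[PW4]{PW4} R. Proctor, M. Willis, Parabolic Catalan numbers count flagged Schur functions and their appearances as type A Demazure characters (key polynomials), Discrete Math. Theor. Comput. Sci. 19(3) (2017), \#15.

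\bibitem[RS]{RS} V. Reiner, M. Shimozono, Key polynomials and a flagged Littlewood--Richardson rule, J. Combin. Theory Ser. A 70 (1995), 107--143.

\bibitem[SY]{SY} M. Shimozono, T. Yu, Grothendieck-to-Lascoux expansions, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[St]{St} R. Stanley, Two poset polytopes, Discrete Comput. Geom. 1 (1986), 9--23.

\bibitem[Wi]{Wi} M. Willis, New descriptions of Demazure tableaux and right keys, with applications to convexity, Ph.D. thesis, arXiv:1407.7826.

\end{thebibliography}

\end{document}
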